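\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gap}{\operatorname{Gap}}

\title{Pure-DP Convex Optimization with Sparse Gradients\\
at the Square-Root Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghazi, Guzm\'an, Kamath, Kumar, and Manurangsi showed that the mean of
$s$-sparse vectors in $\R^d$ can be estimated under pure differential privacy
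at a square-root rate that is only logarithmic in $d$ \cite{ghazi}. For convex
optimization with $s$-sparse gradients they obtained a cube-root rate, and left
open whether the square root is attainable. We prove that it is. For
$0<\eps\le1$, there is an $\eps$-differentially private mechanism whose expected
empirical and population excess risks are both at most
\[
  45\min\left\{1,\sqrt{\frac{s\log(ed/s)}{\eps n}}\right\}.
\]
No smoothness is assumed. The bound is optimal up to a constant in high
dimension, where it can also be attained without knowing $s$. A companion bound
for low dimension is within $O(\sqrt{\log(ed/s)})$ of optimal. More generally,
if all gradients lie in a set of Gaussian width $w$, the rate is
$O(w/\sqrt{\eps n})$. This extends to empirical saddle-point problems and
monotone variational inequalities.

The mechanism applies the likelihood envelope of Fitzsimons \cite{fitzsimons},
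introduced for linear queries, to Gaussian perturbation of a regularized
solution. That solution is a nonlinear function of the data, and the universe of
losses may be infinite. We show that any change of rows acts on the solution as
a linear tilt followed by a contraction. Gaussian comparison and an inequality
for the Wills functional then control the envelope. The mechanisms are
information-theoretic.
\end{abstract}

\section{Introduction}

Consider a model with very many parameters, in which each training example moves
only a few of them at a time. Embedding tables are the usual example. A purely
private learner that treats gradients as arbitrary vectors needs more examples
than there are parameters. We ask how much of this cost disappears when the
gradients are sparse.

Formally, let $C$ be a nonempty compact convex subset of the Euclidean unit ball
$B_2\subset\R^d$. Each record $z\in\cZ$ carries a convex loss
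$f(\cdot;z):C\to\R$. For a database $x\in\cZ^n$ and a distribution $P$ on $\cZ$,
put
\[
  F_x(\theta)=\frac1n\sum_{i=1}^nf(\theta;x_i),\qquad
  F_P(\theta)=\E_{z\sim P}f(\theta;z).
\]
The \emph{empirical excess risk} of a mechanism $M$ with values in $C$ is
$\sup_x\E[F_x(M(x))-\min_CF_x]$. Its \emph{population excess risk} is
$\sup_P\E[F_P(M(x))-\min_CF_P]$, where $x\sim P^n$. The losses have
\emph{$s$-sparse gradients} if, at every point of $C$, each of them has a
subgradient of norm at most one with at most $s$ nonzero entries. The support of
this subgradient may change from point to point, so a single loss may depend on
all $d$ coordinates.

This model was studied by Ghazi, Guzm\'an, Kamath, Kumar, and Manurangsi
\cite{ghazi}. Under pure DP they estimate the mean of sparse vectors with error
$O(\sqrt{s\log d/(\eps n)})$, and they prove a nearly matching lower bound.
Under approximate DP they carry their mean-estimation rate over to convex
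optimization. Under pure DP their optimization bound is only
$O((s\log d/(\eps n))^{1/3})$. They left open whether pure-DP optimization can
match mean estimation, and whether the rates can be reached without knowing $s$.
We answer both questions affirmatively in high dimension.

The difficulty is that sparsity of the gradients is not inherited by the
solution. The regularized minimizer has small Euclidean sensitivity, so Gaussian
noise makes it approximately private. That noise is harmless, because a loss
with sparse gradients is insensitive to a perturbation that is small in every
coordinate. But one changed row can move the minimizer in a dense direction. The
Laplace mechanism would then pay a power of $d$. Nor can pure privacy follow
from Euclidean sensitivity alone, since nonlinear statistics of low sensitivity
can require much more noise under pure DP \cite{de}.

We keep the Gaussian noise and modify its density. Let $J_x(v)$ be the
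regularized minimizer after the linear function $\ip v\theta$ is added to the
objective. Let $K$ be the convex hull of the possible gradients and their
negatives, and let $\gamma_\sigma$ be the density of $N(0,\sigma^2I)$. We sample
a point with density proportional to
\begin{equation}\label{eq:intro}
  \widetilde p_x(u)=\sup_{R\in\{0,1,2,\dots\}}\ \sup_{v\in(2R/n)K}
  e^{-\eps R/2}\,\gamma_\sigma\bigl(u-J_x(v)\bigr).
\end{equation}
The tilts in $(2R/n)K$ account for every database within Hamming distance $R$ of
$x$. For that reason the normalized law is pure $\eps$-DP.

The form of \eqref{eq:intro} is taken from Fitzsimons \cite{fitzsimons}, who
used a distance-penalized envelope of multiplicative-weights transcripts to
prove the square-root rate for statistical queries. We also borrow his use of
surrogate targets and his grouping of radii into blocks. His utility analysis
samples row replacements from a finite universe and relies on the log-likelihood
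being concave in a linear statistic. Neither feature is available here, and our
contribution is the argument that replaces them.

\subsection{Main theorem}

Two databases are adjacent if they differ in one row. A mechanism is $\eps$-DP
if $\Prb[M(x)\in E]\le e^\eps\Prb[M(x')\in E]$ for all adjacent $x,x'$ and all
events $E$. We assume $0<\eps\le1$ and $1\le s\le d$ throughout. For a domain of
radius $D$ and gradients of norm $L$, multiply all risks by $LD$.

\begin{theorem}[Square-root rate for sparse gradients]\label{thm:main}
If the losses have $s$-sparse gradients, there is an $\eps$-DP mechanism whose
empirical and population excess risks are both at most
\[
  45\min\left\{1,\sqrt{\frac{s\log(ed/s)}{\eps n}}\right\}.
\]
\end{theorem}

Sparsity enters only through one geometric parameter. For a nonempty bounded
$S\subset\R^d$ and a standard Gaussian vector $G$, write
\[
  h_S(u)=\sup_{a\in S}\ip au,\qquad w(S)=\E\,h_S(G).
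\]
From now on $K$ is a compact, convex, centrally symmetric set with
$\max_{g\in K}|g|=1$, and $w=w(K)$. The losses have \emph{gradients in $K$} if
each has a subgradient in $K$ at every point of $C$.

\begin{theorem}[General gradient sets and monotone problems]\label{thm:width}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If the losses have gradients in $K$, there is an $\eps$-DP mechanism whose
empirical and population excess risks are both at most $18w/\sqrt{\eps n}$.
\item Suppose each record $z$ carries a maximal monotone operator $A_z$ on
$\R^d$ whose values are nonempty subsets of $K$. Put $A_x=\frac1n\sum_iA_{x_i}$
and
\[
  \Gap_x(\theta)=\sup\{\ip g{\theta-u}:u\in C,\ g\in A_x(u)\}.
\]
There is an $\eps$-DP mechanism with $\E\Gap_x(M(x))\le17w/\sqrt{\eps n}$ for
every $x$.
\item In (b), suppose $A_z=\partial_af\times\partial_b(-f)$ for a finite
convex--concave function $f(a,b;z)$. Suppose also that $C=C_1\times C_2$ and
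$K=K_1\times K_2$ along the two blocks. Then the same bound holds for the
duality gap $\max_{b'\in C_2}F_x(a,b')-\min_{a'\in C_1}F_x(a',b)$.
\end{enumerate}
\end{theorem}

For example, gradients drawn from a fixed list of $T$ unit vectors give
$w\le\sqrt{2\log(2T)}$. Gradients that are $d_1\times d_2$ matrices of rank $r$
give $w\le\sqrt r(\sqrt{d_1}+\sqrt{d_2})$.

\begin{theorem}[Low dimension]\label{thm:low}
If the losses have gradients in $K$, there is an $\eps$-DP mechanism with
empirical excess risk $O(w\sqrt d/(\eps n))$, and one with population excess
risk $O(w\sqrt d/(\eps n)+1/\sqrt n)$. For $s$-sparse gradients,
$w\sqrt d\le\sqrt{6sd\log(ed/s)}$.
\end{theorem}

\begin{corollary}[Unknown sparsity]\label{cor:adapt}
Let $\eps n\le d$. For each of the two risks there is a mechanism that is
$\eps$-DP over all convex $1$-Lipschitz losses and is not told $s$. Its excess
risk is $O(\sqrt{s\log(ed/s)/(\eps n)})$ whenever the losses in the database, or
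in the support of $P$, have $s$-sparse gradients.
\end{corollary}

The next statement is in substance the lower bound of \cite{ghazi}. We include a
proof so that both sides of the comparison use the same conventions, and we
claim no novelty for it.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\eps\le1/20$ and $\eps n\ge s\log(ed/s)$. For $C=B_2$ and linear losses
with $s$-sparse gradients, every $\eps$-DP mechanism has empirical and
population excess risks at least
\[
  c\sqrt{\frac{s\log(e+d/(\eps n))}{\eps n}}\quad\text{if }d>\eps n,
  \qquad\qquad
  c\,\frac{\sqrt{sd}}{\eps n}\quad\text{if }d\le\eps n,
\]
where $c>0$ is an absolute constant.
\end{proposition}

In this range, Theorem~\ref{thm:main} is therefore optimal up to a constant
whenever $d\ge(\eps n)^{1+a}$ for a fixed $a>0$. For all other $d$,
Theorems~\ref{thm:main} and~\ref{thm:low} give a privacy cost within
$O(\sqrt{\log(ed/s)})$ of optimal.

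\subsection{Construction and proof strategy}

The mechanism has three steps.
\begin{enumerate}[leftmargin=2.2em]
\item \emph{Regularize.} Add $\frac\lambda2|\theta|^2$ to the objective. This
defines the solution map $J_x$ and the base point $\theta_x=J_x(0)$, whose
empirical excess risk is at most $\lambda/4$.
\item \emph{Sample from the envelope.} Draw $U$ with density proportional to
\eqref{eq:intro}, where $\sigma=36w/(\lambda\eps n)$.
\item \emph{Decode.} Return a point of $C$ nearest to $U$ in the seminorm $h_K$.
This step does not look at the data.
\end{enumerate}

\paragraph{The relevant seminorm.}
Every loss is $1$-Lipschitz for $h_K$. So it suffices to show that
$h_K(U-\theta_x)$ is of order $\sigma w$, as it would be for plain Gaussian
noise. The total error is then $O(\lambda+w^2/(\lambda\eps n))$, and balancing
the two terms gives the square root.

\paragraph{Why infinitely many losses do no harm.}
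A new row may carry a very complicated function. The new solution, however,
depends on it only through one subgradient, taken at that solution. Hence all
solutions of databases within distance $R$ lie in $J_x((2R/n)K)$. The map $J_x$
is $1/\lambda$-Lipschitz. It may destroy sparsity, but it cannot increase
Gaussian width by more than a factor $1/\lambda$.

\paragraph{Why one estimate covers all distances.}
For a set $S$ of centers, the integral of $\sup_{a\in S}\gamma_\sigma(u-a)$ is
at most $e^{w(S)/\sigma}$. The exponent is linear in $R$ for our sets, as is the
envelope penalty, so near and far databases need no separate treatment.
Completing a square turns the error-weighted integral into an integral of the
same kind, over a slightly larger set of centers.

\subsection{Context and comparison with prior work}

The table lists privacy costs, with constants omitted.

\begin{center}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.32\linewidth}
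>{\raggedright\arraybackslash}p{0.32\linewidth}
>{\raggedright\arraybackslash}p{0.28\linewidth}@{}}
\toprule
Setting & Guarantee & Comment\\
\midrule
Convex, dense gradients, pure DP \cite{bst} & $d/(\eps n)$ &
Vacuous for $d\ge\eps n$\\
Convex, sparse gradients, approximate DP \cite{ghazi} &
$(s\log d\,\log(1/\delta))^{1/4}/\sqrt{\eps n}$ & Needs $\delta>0$\\
Sparse means, pure DP \cite{ghazi} & $\sqrt{s\log d/(\eps n)}$ &
Linear statistic\\
Convex, sparse gradients, pure DP \cite{ghazi} & $(s\log d/(\eps n))^{1/3}$ &
Best previous bound known to us\\
This paper, pure DP & $\sqrt{s\log(ed/s)/(\eps n)}$ &
Also for monotone problems\\
\bottomrule
\end{tabular}
\end{center}

Pure-DP square-root rates for linear statistics were proved by Nikolov for
Euclidean error \cite{nikolov} and by Fitzsimons for worst-coordinate error
\cite{fitzsimons}. Zou has since given a polynomial-time mechanism for the
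latter, up to logarithmic factors \cite{zou}. These results release a fixed
workload on a finite universe, whereas gradient queries are adaptive and range
over arbitrary functions.

Dimension-free private optimization is known for generalized linear losses
\cite{jt,arora}, which have a structure that we do not assume. Talwar,
Thakurta, and Zhang give approximate-DP bounds in terms of the Gaussian width of
the \emph{constraint set} \cite{ttz}. Our constraint set may be the whole ball.
Lowy's recent pure-DP rates for heavy-tailed gradients \cite{lowy} concern dense
gradients and depend polynomially on $d$.

Several ingredients have other antecedents. Perturbing a regularized minimizer
goes back to Chaudhuri, Monteleoni, and Sarwate \cite{cms}, and its
generalization bound to stability theory \cite{be,ssss}. Scoring a point by the
tilt that would make it optimal is the idea of the $K$-norm gradient mechanism
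\cite{ra} and of gradient-based inverse sensitivity \cite{ad}. The factor two
lost in normalizing an envelope appears in the extension theorem of
\cite{bcsz}. Mourtada identified the integral of a supremum of Gaussian
densities with the Wills functional and studied its behavior under contractions
\cite{mourtada}. Theorem~\ref{thm:low} uses the localization scheme of Feldman,
Koren, and Talwar \cite{fkt}, and Corollary~\ref{cor:adapt} uses the selection
procedure of Liu and Talwar \cite{lt}.

\section{Analytic tools}

Logarithms are natural, and $|\cdot|$ is the Euclidean norm. The function $h_K$
is a seminorm with $h_K\le|\cdot|$. Since $K$ contains a unit vector and its
negative, $w\ge\sqrt{2/\pi}$. Gaussian width is translation invariant and
additive under Minkowski sums. Losses are measurable in $z$. We fix
$\theta_0\in C$ and subtract $f(\theta_0;z)$ from each loss, which changes no
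excess risk.

We use two classical facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item \emph{Sudakov--Fernique} \cite{ledoux}. If $\Psi$ is $L$-Lipschitz for the
Euclidean norm, then $w(\Psi(S))\le L\,w(S)$.
\item \emph{Minty--Rockafellar} \cite{minty,rocksum,rocksaddle}. The following
are maximal monotone: the subdifferential of a finite convex function; the
operator $\partial_af\times\partial_b(-f)$ of a finite convex--concave function;
the normal cone $N_C$; and the sum of two maximal monotone operators one of
which has domain $\R^d$. If $A$ is maximal monotone and $\lambda>0$, then
$(A+\lambda I)^{-1}$ is single-valued on all of $\R^d$ and
$1/\lambda$-Lipschitz.
\end{enumerate}

Three standard lemmas are proved in Appendix~\ref{app}. The first is due to
McMullen \cite{mcmullen} and, in Gaussian form, to Vitale \cite{vitale}.

\begin{lemma}[Wills functional]\label{lem:wills}
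For every nonempty bounded $S\subset\R^d$,
\[
  \int\sup_{a\in S}\gamma_\sigma(u-a)\,du\le e^{w(S)/\sigma}.
\]
\end{lemma}

\begin{lemma}[Sparse width]\label{lem:sparse}
The convex hull $K_s$ of the $s$-sparse vectors in $B_2$ satisfies
$w(K_s)^2\le6s\log(ed/s)$.
\end{lemma}

\begin{lemma}[Extension]\label{lem:ext}
Let $f:C\to\R$ be convex and bounded, and put
$\bar f(\theta)=\inf_{u\in C}[f(u)+h_K(\theta-u)]$. Then $\bar f$ is finite and
convex on $\R^d$, it is $1$-Lipschitz for $h_K$, and all its subgradients lie in
$K$. If $f$ has gradients in $K$, then $\bar f=f$ on $C$.
\end{lemma}

For convex losses we take $A_z=\partial\bar f(\cdot;z)$. All three parts of
Theorem~\ref{thm:width} then concern maximal monotone operators with nonempty
values in $K$.

\section{The regularized solution map}

Fix $\lambda>0$ and a center $c\in\R^d$. For $v\in\R^d$, let $J_x(v)$ be the
point $\theta$ satisfying
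\begin{equation}\label{eq:resolvent}
  0\in A_x(\theta)+N_C(\theta)+\lambda(\theta-c)+v.
\end{equation}
By (F2), this point exists, is unique, and lies in $C$, and the map $J_x$ is
$1/\lambda$-Lipschitz. Write $\theta_x=J_x(0)$.

\subsection{Row changes as linear tilts}

\begin{lemma}[Tilt representation]\label{lem:tilt}
If $x,x'$ are adjacent and $v\in\R^d$, there is $v'\in(2/n)K$ with
$J_{x'}(v)=J_x(v+v')$. In particular, $|\theta_x-\theta_{x'}|\le2/(\lambda n)$.
\end{lemma}

\begin{proof}
Let the databases differ in row $j$, and put $\theta=J_{x'}(v)$. There are
$a_i\in A_{x_i'}(\theta)$ and $\nu\in N_C(\theta)$ with
\[
  0=\frac1n\sum_ia_i+\nu+\lambda(\theta-c)+v.
\]
Choose any $b\in A_{x_j}(\theta)$ and set $v'=(a_j-b)/n$. Then $v'\in(2/n)K$,
because $K$ is convex and symmetric. Replacing $a_j$ by $b$ and $v$ by $v+v'$
leaves the equation unchanged. So $\theta$ solves \eqref{eq:resolvent} for $x$
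with tilt $v+v'$, and uniqueness gives the first claim. The second follows from
$|v'|\le2/n$.
\end{proof}

The vector $v'$ depends on $v$ and on both databases in an uncontrolled way. We
use only the set in which it lies. For integers $R\ge0$, define the surrogate
sets
\[
  S_x(R)=J_x\bigl((2R/n)K\bigr).
\]

\begin{proposition}[Surrogate sets]\label{prop:sets}
With $W=2w/(\lambda n)$, the following hold for all $x$ and $R$.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $S_x(0)=\{\theta_x\}$ and $S_x(R)\subset S_x(R+1)$.
\item $S_{x'}(R)\subset S_x(R+1)$ whenever $x'$ is adjacent to $x$.
\item $w(S_x(R))\le WR$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $K$ is convex and contains the origin, which gives (S1).
Lemma~\ref{lem:tilt} gives (S2). Applying (F1) to $J_x$ gives (S3).
\end{proof}

\subsection{Accuracy of the base point}

\begin{proposition}[Base utility]\label{prop:base}
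There is $g_x\in A_x(\theta_x)$ such that, for every $u\in C$,
\begin{equation}\label{eq:base}
  \ip{g_x}{\theta_x-u}\le\frac\lambda4|u-c|^2.
\end{equation}
For convex losses with gradients in $K$, and for every fixed $u\in C$,
\begin{align}
  F_x(\theta_x)-F_x(u)&\le\frac\lambda4|u-c|^2,\label{eq:erm}\\
  \E_{x\sim P^n}F_P(\theta_x)-F_P(u)
  &\le\frac\lambda4|u-c|^2+\frac2{\lambda n}.\label{eq:sco}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:resolvent}, some $g_x\in A_x(\theta_x)$ satisfies
$-g_x-\lambda(\theta_x-c)\in N_C(\theta_x)$. Hence
\[
  \ip{g_x}{\theta_x-u}\le\lambda\ip{\theta_x-c}{(u-c)-(\theta_x-c)}
  \le\frac\lambda4|u-c|^2.
\]
For convex losses, $g_x$ is a subgradient of $F_x$, so \eqref{eq:erm} follows.
Let $x^{(i)}$ be $x$ with row $i$ resampled. By exchangeability and
Lemma~\ref{lem:tilt},
\[
  \E[F_P(\theta_x)-F_x(\theta_x)]
  =\frac1n\sum_i\E[f(\theta_{x^{(i)}};x_i)-f(\theta_x;x_i)]
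  \le\frac2{\lambda n}.
\]
Adding the expectation of \eqref{eq:erm} proves \eqref{eq:sco}.
\end{proof}

\section{The Gaussian envelope}

This section and the next two use nothing about optimization. They apply to any
statistic $x\mapsto\theta_x$ with sets $S_x(R)$ satisfying (S1)--(S3) for some
$W>0$. Put $\sigma=18W/\eps$ and
\begin{equation}\label{eq:envelope}
  H_{x,R}(u)=\sup_{a\in S_x(R)}\gamma_\sigma(u-a),\qquad
  \widetilde p_x(u)=\sup_{R\ge0}e^{-\eps R/2}H_{x,R}(u),\qquad
  Z_x=\int\widetilde p_x.
\end{equation}
These functions are suprema of continuous functions and hence measurable. The
term $R=0$ gives $Z_x\ge1$, and Section~\ref{sec:block} shows that $Z_x\le8$.
Let $U$ have density $\widetilde p_x/Z_x$.

\begin{proposition}[Pure privacy]\label{prop:privacy}
The release of $U$ is $\eps$-DP.
\end{proposition}

\begin{proof}
Let $x,x'$ be adjacent. By (S2), $H_{x',R}\le H_{x,R+1}$ for every $R$.
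Therefore $\widetilde p_{x'}\le e^{\eps/2}\widetilde p_x$ everywhere. Exchanging
the databases and integrating gives $Z_x\le e^{\eps/2}Z_{x'}$. The normalized
densities thus have ratio at most $e^\eps$.
\end{proof}

\section{Error-weighted likelihood on a ball}

Fix $x$ and translate coordinates so that $\theta_x=0$. Each $S_x(R)$ then
contains the origin. For $a\in S_x(R)$, property (S3) gives
\begin{equation}\label{eq:radius}
  \frac{|a|}{\sqrt{2\pi}}=\E\max\{0,\ip Ga\}\le w(S_x(R))\le WR.
\end{equation}

\begin{lemma}[Ball bound]\label{lem:ball}
For every nonempty $Q\subset B_2$ and every $R\ge0$,
\[
  \int H_{x,R}(u)\,e^{h_Q(u)/\sigma}\,du
  \le\exp\left\{\frac12+w(Q)+(1+\sqrt{2\pi})\frac{WR}\sigma\right\}.
\]
\end{lemma}

\begin{proof}
For $a\in S_x(R)$ and $q\in Q$, completing the square gives
\[
  \gamma_\sigma(u-a)\,e^{\ip qu/\sigma}
  =\gamma_\sigma(u-a-\sigma q)
   \exp\left\{\frac{\ip qa}\sigma+\frac{|q|^2}2\right\}.
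\]
Take the supremum over $a$ and $q$. Using $|q|\le1$ and \eqref{eq:radius},
\[
  H_{x,R}(u)\,e^{h_Q(u)/\sigma}
  \le\exp\left\{\frac12+\frac{\sqrt{2\pi}\,WR}\sigma\right\}
  \sup_{b\in S_x(R)+\sigma Q}\gamma_\sigma(u-b).
\]
The set $S_x(R)+\sigma Q$ has width at most $WR+\sigma w(Q)$. Now apply
Lemma~\ref{lem:wills}.
\end{proof}

\section{Radial blocking and envelope utility}\label{sec:block}

Summing Lemma~\ref{lem:ball} over single radii would lose a factor $1/\eps$. As
in \cite{fitzsimons}, we sum over blocks. Let $B=\lceil4/\eps\rceil$, so that
$4\le\eps B\le5$. If $jB\le R<(j+1)B$, then $e^{-\eps R/2}\le e^{-2j}$, and (S1)
gives $H_{x,R}\le H_{x,(j+1)B}$. Thus
\begin{equation}\label{eq:blocks}
  \widetilde p_x\le\sum_{j\ge0}e^{-2j}H_{x,(j+1)B}.
\end{equation}

\begin{theorem}[Gaussian envelope]\label{thm:envelope}
Assume (S1)--(S3), and let $\sigma=18W/\eps$. Then $U$ is $\eps$-DP. For every
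$x$ and every nonempty $Q\subset B_2$,
\begin{equation}\label{eq:mgf}
  \E\exp\{h_Q(U-\theta_x)/\sigma\}\le8e^{w(Q)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:moments}
  \E\,h_Q(U-\theta_x)\le\sigma(w(Q)+\log8),\qquad
  \E|U-\theta_x|^2\le21\sigma^2d.
\end{equation}
\end{theorem}

\begin{proof}
We have $(1+\sqrt{2\pi})WB/\sigma\le5(1+\sqrt{2\pi})/18<1$. Combining
\eqref{eq:blocks} with Lemma~\ref{lem:ball} gives
\[
  \int\widetilde p_x(u)\,e^{h_Q(u-\theta_x)/\sigma}\,du
  \le e^{1/2+w(Q)}\sum_{j\ge0}e^{-2j+(j+1)}
  =\frac{e^{3/2}}{1-e^{-1}}\,e^{w(Q)}\le8e^{w(Q)}.
\]
The choice $Q=\{0\}$ shows that $Z_x\le8$, so $U$ is well defined. It is private
by Proposition~\ref{prop:privacy}. Dividing by $Z_x\ge1$ proves \eqref{eq:mgf},
and Jensen's inequality gives the first bound in \eqref{eq:moments}.

For the second, take $Q=B_2$, for which $w(Q)\le\sqrt d$. By Markov's
inequality, $|U-\theta_x|/\sigma$ exceeds $\sqrt d+\log8+t$ with probability at
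most $e^{-t}$. Its $L_2$ norm is therefore at most
$\sqrt d+\log8+\sqrt2\le4.5\sqrt d$.
\end{proof}

\section{Parameter choice and proof of the main theorem}

Use the center $c=0$ and the sets of Proposition~\ref{prop:sets}, so that
$\sigma=36w/(\lambda\eps n)$. Let $M(x)$ minimize $h_K(\theta-U)$ over
$\theta\in C$, taking the minimizer of least Euclidean norm. This is
postprocessing of $U$, so $M$ is $\eps$-DP.

Since $\theta_x\in C$, the triangle inequality gives
$h_K(M(x)-\theta_x)\le2h_K(U-\theta_x)$. Also $w+\log8\le4w$, because
$w\ge\sqrt{2/\pi}$. Hence \eqref{eq:moments} yields
\begin{equation}\label{eq:decode}
  \E\,h_K(M(x)-\theta_x)\le\frac{288w^2}{\lambda\eps n}.
\end{equation}
Choose $\lambda=34w/\sqrt{\eps n}$. Then
\begin{equation}\label{eq:balance}
  \frac\lambda4+\frac{288w^2}{\lambda\eps n}\le\frac{17w}{\sqrt{\eps n}},
  \qquad
  \frac2{\lambda n}=\frac{\eps}{17w^2}\cdot\frac w{\sqrt{\eps n}}
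  \le\frac w{\sqrt{\eps n}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For (a), both $F_x$ and $F_P$ are $1$-Lipschitz for $h_K$. Add
\eqref{eq:decode} to \eqref{eq:erm} or \eqref{eq:sco}, with $u$ a minimizer, and
use \eqref{eq:balance}.

For (b), $A_x$ takes values in $K$, so $\Gap_x$ is $1$-Lipschitz for $h_K$. If
$u\in C$ and $g\in A_x(u)$, monotonicity and \eqref{eq:base} give
\[
  \ip g{\theta_x-u}\le\ip{g_x}{\theta_x-u}\le\lambda/4.
\]
Thus $\Gap_x(\theta_x)\le\lambda/4$, and
\eqref{eq:decode}--\eqref{eq:balance} finish the proof.

For (c), write $\theta_x=(a,b)$ and $u=(a',b')$. Convexity and concavity give
\[
  F_x(a,b')-F_x(a',b)\le\ip{g_x}{\theta_x-u}\le\lambda/4.
\]
The function $F_x$ is $1$-Lipschitz in $a$ for $h_{K_1}$ and in $b$ for
$h_{K_2}$. So the duality gap is $1$-Lipschitz for $h_K=h_{K_1}+h_{K_2}$, and we
conclude as in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
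Apply Theorem~\ref{thm:width}(a) with $K=K_s$. By Lemma~\ref{lem:sparse}, the
constant is $18\sqrt6<45$. Every point of $C$ has excess risk at most $2$, which
accounts for the outer minimum.
\end{proof}

\section{Low dimension and unknown sparsity}

\subsection{Localization}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $\eta=w\sqrt d/(\eps n)$, and note that $\eta\ge\sqrt{2/\pi}/n$. The case
$n=1$ is trivial, so let $n\ge2$ and $m=\lfloor\log_2n\rfloor$. Fix $\lambda>0$,
and set $\lambda_t=8^t\lambda$ and $c_0=0$.

In phase $t=1,\dots,m$, run the envelope with center $c_{t-1}$ and strength
$\lambda_t$. Let $\varphi_t$ be its base point, and let $c_t$ be the Euclidean
projection of its output onto $C$. Return $c_m$. The two risks use the data
differently.
\begin{itemize}[leftmargin=2em]
\item For empirical risk, phase $t$ uses all rows and privacy parameter
$2^{-t}\eps$.
\item For population risk, it uses $n_t=\lfloor n/2^t\rfloor\ge n/2^{t+1}$ fresh
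rows and privacy parameter $\eps$.
\end{itemize}
The first version is $\eps$-DP by composition. The second is $\eps$-DP because
each row is used in at most one phase.

In both versions the noise scale of phase $t$ is at most
$72\cdot2^tw/(\lambda_t\eps n)$. By \eqref{eq:moments}, for an absolute constant
$C_1$,
\begin{equation}\label{eq:phase}
  \E|c_t-\varphi_t|^2\le C_1\,4^t\eta^2/\lambda_t^2.
\end{equation}
Let $F$ denote $F_x$ or $F_P$, and let $\varphi_0$ minimize $F$ on $C$.
Condition on the earlier phases and apply Proposition~\ref{prop:base} with
$u=\varphi_{t-1}$. This gives
\[
  \E[F(\varphi_t)-F(\varphi_{t-1})]
  \le\frac{\lambda_t}4\,\E|\varphi_{t-1}-c_{t-1}|^2+\frac{2\chi}{\lambda_tn_t},
\]
where $\chi=0$ for empirical risk and $\chi=1$ for population risk.

The first term is at most $2\lambda$ when $t=1$. When $t\ge2$, it is at most
$2C_12^{-(t-1)}\eta^2/\lambda$ by \eqref{eq:phase}. The second terms sum to at
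most $2\chi/(\lambda n)$. Finally, $F$ is $1$-Lipschitz and $2^m\ge n/2$, so
\[
  \E[F(c_m)-F(\varphi_m)]\le\sqrt{C_1}\,4^{-m}\eta/\lambda
  \le4\sqrt{C_1}\,\eta/(n^2\lambda).
\]
The excess risk is therefore at most
\[
  2\lambda+\frac{2C_1\eta^2}\lambda+\frac{2\chi}{\lambda n}
  +\frac{4\sqrt{C_1}\,\eta}{n^2\lambda}.
\]
Take $\lambda=\eta+\chi/\sqrt n$. The last term is then $O(n^{-2})=O(\eta)$, and
the total is $O(\eta+\chi/\sqrt n)$.
\end{proof}

\subsection{Selecting the sparsity level}

We use the following theorem of Liu and Talwar \cite{lt}. Suppose an $\eps'$-DP
procedure outputs a candidate together with a score. Run it repeatedly, stopping
after each run with a fixed probability $\beta$, and return the run with the
best score. The result is $3\eps'$-DP.

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
Write $\rho=\sqrt{s\log(ed/s)/(\eps n)}$, and note that
$s\log(ed/s)\ge\log(ed)$. If $\eps n\le\log(ed)$, any fixed output will do.
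Assume otherwise, so that $n\ge2$.

There are $L=1+\lceil\log_2d\rceil$ levels $s_j=\min\{2^j,d\}$. One run proceeds
as follows.
\begin{enumerate}[leftmargin=2.2em]
\item Choose a level uniformly at random. Replace each loss by its extension
from Lemma~\ref{lem:ext} with $K=K_{s_j}$.
\item Compute a candidate by Theorem~\ref{thm:main}, with parameter $\eps/6$.
\item Score it by its average original loss on $n'$ rows, plus Laplace noise of
scale $24/(\eps n')$. Lower scores are better.
\end{enumerate}
For empirical risk, steps 2 and 3 both use all rows. For population risk, they
use the two halves of the database. The extensions always have gradients in
$K_{s_j}$, and the normalized losses lie in $[-2,2]$. So each run is
$\eps/3$-DP. Apply the selection theorem with $\beta=1/(L\eps n)$.

Some level has $s\le s_j\le2s$. At that level the extensions agree with the
losses on $C$, so the candidate has expected excess risk $O(\rho)$. The
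probability that no run uses this level is at most $\beta L=1/(\eps n)\le\rho$.
If some run does use it, the excess risk of the winner is at most that of the
first such run, plus twice the largest error in any score.

The number of runs is independent of their outcomes and has mean
$L\eps n\le Ld$. Laplace tails, Hoeffding's inequality on the held-out half, and
Jensen's inequality bound the expected largest score error by
\[
  O\left(\frac{\log(2Ld)}{\eps n}+\sqrt{\frac{\log(2Ld)}n}\right)=O(\rho).
  \qedhere
\]
\end{proof}

\section{The matching lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $N=\eps n$. Take integers $m,q\ge1$, and set $k=ms$ and $\ell=\log(2q)$.
Assume $kq\le d$ and $k\ell\le N$. We show that both risks are at least
\begin{equation}\label{eq:lower}
  \frac{\sqrt m\,s\ell}{832N}.
\end{equation}

\emph{A packing.} Fix $k$ disjoint groups of $q$ coordinates. A \emph{word} is a
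vector with one entry $\pm1$ in each group and zeros elsewhere. For a fixed word
$y$ and a uniform word $y'$, Markov's inequality applied to
$e^{\ell\ip y{y'}}$ gives
\[
  \Prb[\ip y{y'}\ge k/2]
  \le\left(\frac{2-1/q+1/(4q^2)}{\sqrt{2q}}\right)^k\le(2q)^{-k/6}.
\]
The last inequality is checked directly for $q\le3$, and follows from
$(2q)^{1/3}\ge2$ for $q\ge4$. Greedy selection gives $T\ge e^{k\ell/6}$ words
with pairwise inner products below $k/2$. In particular $T\ge2$. The unit
vectors $u_y=y/\sqrt k$ are at pairwise distance greater than one.

\emph{The instances.} Use the losses $f(\theta;z)=-\ip z\theta$. Split the
support of $y$ into $m$ blocks of size $s$. Restricting $y/\sqrt s$ to each
block gives $m$ records, each an $s$-sparse unit vector. Let
$r=\lfloor s\ell/(13\eps)\rfloor$. Since $\eps\le1/20$, we have $r\ge1$ and hence
$r\ge s\ell/(26\eps)$. Also $mr\le n$.

Let $x^y$ contain $r$ copies of each of these records and zeros otherwise, and
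let $P_y$ be its empirical distribution. Both have mean $\mu u_y$, where
$\mu=r\sqrt m/n$. For either objective, the excess risk of $\theta\in B_2$ is
\[
  \mu(1-\ip{u_y}\theta)\ge\mu|\theta-u_y|^2/2.
\]

\emph{Group privacy.} Compare with the all-zero database. The input $x^y$ has
$mr$ nonzero rows, and a sample from $P_y$ has a binomial number with mean $mr$.
In either case, the probability of any output event grows by a factor of at most
\[
  \exp\{(e^\eps-1)mr\}\le e^{k\ell/12}\le\sqrt T,
\]
where we used $e^\eps-1\le1.03\eps$. The events $\{|\theta-u_y|\le1/2\}$ are
disjoint. So for some $y$, the event for $y$ has probability at most
$1/\sqrt T<3/4$ on the instance for $y$. The expected excess risk there is at
least $\mu/32$, which proves \eqref{eq:lower}.

\emph{Parameters.} If $d\le N$, take $q=1$ and $m=\lfloor d/s\rfloor$. Then
\eqref{eq:lower} is $\Omega(\sqrt{sd}/N)$. If $d>N$, take
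$q=\lfloor d/N\rfloor$ and $m=\lfloor N/(s\max\{1,\ell\})\rfloor$. The hypothesis
$N\ge s\log(ed/s)$ ensures $m\ge1$, and both constraints hold. Now
\eqref{eq:lower} is $\Omega(\sqrt{s\ell/N})$, and
$\ell\ge\frac13\log(e+d/N)$.
\end{proof}

\section{Discussion and limitations}

The exponential moment \eqref{eq:mgf} also gives confidence bounds from a single
run. With probability at least $1-\zeta$, the empirical excess risk or gap is at
most $\lambda/4+2\sigma(w+\log(8/\zeta))$.

Theorem~\ref{thm:envelope} applies beyond optimization. Suppose the statistic is
$\Psi(\mathrm{hist}(x))$, where $\Psi:\R^T\to\R^k$ is $L$-Lipschitz for the
Euclidean norms. Let $S_x(R)$ be the image under $\Psi$ of the $\ell_1$ ball of
radius $2R$ around the histogram. Then (S1)--(S3) hold with
$W=2L\sqrt{2\log(2T)}$. The expected worst-coordinate error under pure DP is
therefore $O(L\sqrt{\log(2T)\log(2k)}/\eps)$, however nonlinear $\Psi$ may be.

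Three questions remain. First, evaluating the envelope involves a nonconvex
optimization over tilts, and we do not give a polynomial-time sampler. Second,
unless $d$ is polynomially larger than $\eps n$, our upper and lower bounds can
differ by a factor of order $\sqrt{\log(ed/s)}$. Third, for saddle points and
variational inequalities we bound only the empirical gap. The proofs in this
paper have not been machine-checked.

\section{Conclusion}

In high dimension, pure-DP convex optimization with sparse gradients has the
same square-root rate as sparse mean estimation. A change of rows reaches the
regularized solution only as a tilt passed through a contraction. The solutions
of nearby databases therefore have small Gaussian width, and this is enough for
a likelihood envelope to make Gaussian noise purely private.

\appendix
\section{Supporting analytic lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:wills}]
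By scaling, assume $\sigma=1$. Replacing $S$ by its closed convex hull increases
the integral and preserves the width. For $t\ge0$, put
\[
  I(t)=\int\sup_{a\in S}\gamma_1(u-ta)\,du
  =(2\pi)^{-d/2}\int e^{-\operatorname{dist}(u,tS)^2/2}\,du.
\]
The set $\{(a,t):t\ge0,\ a\in tS\}$ is convex, so $\operatorname{dist}(u,tS)^2$
is jointly convex in $(u,t)$. Marginals of log-concave functions are log-concave
\cite{prekopa}, so $\log I$ is concave. Since $I(0)=1$, we get
$\log I(1)\le t^{-1}\log I(t)$ for $0<t\le1$. Moreover,
\[
  I(t)=\E\exp\sup_{a\in S}\bigl(t\ip Ga-t^2|a|^2/2\bigr)\le\E e^{th_S(G)}.
\]
As $t\downarrow0$, the quantity $t^{-1}\log\E e^{th_S(G)}$ tends to $w(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We have $h_{K_s}(G)=\max_{|I|=s}|G_I|$. Jensen's inequality gives
\[
  e^{w(K_s)^2/4}\le\sum_{|I|=s}\E e^{|G_I|^2/4}=\binom ds2^{s/2}.
\]
Hence $w(K_s)^2\le4s\log(ed/s)+2s\log2\le6s\log(ed/s)$.
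\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
The function $\bar f$ is a partial infimum of a jointly convex function that is
bounded below. It is therefore finite and convex. The triangle inequality shows
that it is $1$-Lipschitz for $h_K$. Any subgradient $g$ then satisfies
$\ip gu\le h_K(u)$ for all $u$, which means $g\in K$.

Suppose $f$ has a subgradient $g\in K$ at $\theta\in C$. Then
$f(\theta)\le f(u)+\ip g{\theta-u}\le f(u)+h_K(\theta-u)$ for all $u\in C$. So
the infimum is attained at $u=\theta$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{arora} R.~Arora, R.~Bassily, C.~Guzm\'an, M.~Menart, and E.~Ullah.
Differentially private generalized linear models revisited. NeurIPS, 2022.
\bibitem{ad} H.~Asi and J.~Duchi. Near instance-optimality in differential
privacy. arXiv:2005.10630, 2020.
\bibitem{bst} R.~Bassily, A.~Smith, and A.~Thakurta. Private empirical risk
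minimization: efficient algorithms and tight error bounds. FOCS, 2014.
\bibitem{bcsz} C.~Borgs, J.~Chayes, A.~Smith, and I.~Zadik. Private algorithms
can always be extended. arXiv:1810.12518, 2018.
\bibitem{be} O.~Bousquet and A.~Elisseeff. Stability and generalization.
\emph{JMLR} 2, 2002.
\bibitem{cms} K.~Chaudhuri, C.~Monteleoni, and A.~Sarwate. Differentially
private empirical risk minimization. \emph{JMLR} 12, 2011.
\bibitem{de} A.~De. Lower bounds in differential privacy. TCC, 2012.
\bibitem{fkt} V.~Feldman, T.~Koren, and K.~Talwar. Private stochastic convex
optimization: optimal rates in linear time. STOC, 2020.
\bibitem{fitzsimons} J.~Fitzsimons. Pure-DP statistical query release at the
conjectured square-root rate. arXiv:2607.20418, 2026.
\bibitem{ghazi} B.~Ghazi, C.~Guzm\'an, P.~Kamath, R.~Kumar, and P.~Manurangsi.
Differentially private optimization with sparse gradients. NeurIPS, 2024.
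\bibitem{jt} P.~Jain and A.~Thakurta. (Near) dimension independent risk bounds
for differentially private learning. ICML, 2014.
\bibitem{ledoux} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach
Spaces}, Chapter 3. Springer, 1991.
\bibitem{lt} J.~Liu and K.~Talwar. Private selection from private candidates.
STOC, 2019.
\bibitem{lowy} A.~Lowy. Optimal rates for pure $\eps$-differentially private
stochastic convex optimization with heavy tails. arXiv:2604.06492, 2026.
\bibitem{mcmullen} P.~McMullen. Inequalities between intrinsic volumes.
\emph{Monatsh. Math.} 111, 1991.
\bibitem{minty} G.~Minty. Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Math. J.} 29, 1962.
\bibitem{mourtada} J.~Mourtada. Universal coding, intrinsic volumes, and metric
complexity. arXiv:2303.07279, 2023.
\bibitem{nikolov} A.~Nikolov. Private query release via the
Johnson--Lindenstrauss transform. SODA, 2023.
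\bibitem{prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{ra} M.~Reimherr and J.~Awan. KNG: the K-norm gradient mechanism.
NeurIPS, 2019.
\bibitem{rocksum} R.~T. Rockafellar. On the maximality of sums of nonlinear
monotone operators. \emph{Trans. AMS} 149, 1970.
\bibitem{rocksaddle} R.~T. Rockafellar. Monotone operators associated with
saddle-functions and minimax problems. \emph{Proc. Sympos. Pure Math.} 18, 1970.
\bibitem{ssss} S.~Shalev-Shwartz, O.~Shamir, N.~Srebro, and K.~Sridharan.
Stochastic convex optimization. COLT, 2009.
\bibitem{ttz} K.~Talwar, A.~Thakurta, and L.~Zhang. Private empirical risk
minimization beyond the worst case: the effect of the constraint set geometry.
arXiv:1411.5417, 2014.
\bibitem{vitale} R.~Vitale. The Wills functional and Gaussian processes.
\emph{Ann. Probab.} 24, 1996.
\bibitem{zou} Z.~Zou. Pure differentially private query release via Laplace
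input smoothing. arXiv:2611.04721, 2026.
\end{thebibliography}

\end{document}
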